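# Junction points, length and corners in the planar fourth-order Alt–Caffarelli problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free boundary of a planar minimizer of $\int|\Delta u|^2+\chi_{\{u\ne0\}}$ has locally finite length and is an analytic curve outside a closed set of zero length. The main step is that the junction set of Lamboley and Nahon has zero length. We also determine the blow-ups at junction points, and prove the conjecture that the angular cone is a minimizer.

## 1. Introduction

Let $D\subset\mathbb R^2=\mathbb C$ be open, and write $z=x+iy$. A function $u\in H^2(D)$ is a *minimizer* if it minimizes
$$E(u;D)=\int_D\left(|\Delta u|^2+\chi_{\{u\ne0\}}\right)$$
under compactly supported perturbations. A *global minimizer* is a minimizer in every disc. Set
$$K=\{u=0,\ \nabla u=0\},\qquad \Omega=D\setminus K,\qquad u_{p,r}(z)=r^{-2}u(p+rz).$$
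The free boundary $\partial\Omega$ is taken relative to $D$.

### Best previously known results

Grunau and Müller [GM1] proved that minimizers are $C^{1,\alpha}$ and biharmonic in $\Omega$. Lamboley and Nahon [LN, Theorem 3] split $\partial\Omega$ into five classes. De Philippis, Hirsch and Nahon [DHN, Corollary 2] then proved $u\in C^{1,1}_{\rm loc}$, which removes the class of "explosion points". Thus
$$\partial\Omega=\mathcal R\sqcup\mathcal A\sqcup\mathcal N\sqcup\mathcal J,$$
with the following descriptions. Blow-ups $\lim_{r\to0}u_{p,r}$ are given up to rotation and sign.

* **Regular points $\mathcal R$.** The blow-up is $\frac12y_+^2$. Locally $\Omega$ is one side of an analytic curve, $u|_\Omega$ is analytic up to this curve, and $\Delta u=\pm1$ on it.
* **Angular points $\mathcal A$.** Two regular arcs meet at the angle $t_1\in(\pi,2\pi)$ with $\tan t_1=t_1$. The blow-up is
$$u^{\rm II}(re^{i\theta})=\frac{r^2}{4}\Big(1-\cos2\theta-\frac{2\theta-\sin2\theta}{t_1}\Big)\chi_{\{0\le\theta\le t_1\}}.$$
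* **Nodal points $\mathcal N$.** Locally $u$ is biharmonic, and $\partial\Omega$ is a point or an analytic curve.
* **Junction points $\mathcal J$.** The blow-up, in $H^2_{\rm loc}$, is $\frac\lambda2y^2$ with $\lambda\ge1$, and $K$ has positive area in every neighbourhood.

The other open problem posed in [LN] is to understand $\mathcal J$, with $\lambda=1$ named as a key step. The results above allow $\mathcal J$ to be a Cantor set of positive length, on which regular arcs of infinite total length accumulate. The minimality of $u^{\rm II}$ is conjectured in [LN, Remark 28]. It is left open in [GM2], where the other types of cone are shown to occur.

### New results

**Theorem A.** *Let $u$ be a minimizer in $D\subset\mathbb R^2$.*

1. *At every junction point, $\lambda=1$.*
2. *The set $\mathcal J$ is relatively closed, is locally contained in a $C^{1,\gamma}$ curve, and satisfies $\mathcal H^1(\mathcal J)=0$.*
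3. *For each compact $D'\subset D$ there are $C,r_0>0$ such that $\mathcal H^1(\partial\Omega\cap B_r(p))\le Cr$ for all $p\in D'\cap\partial\Omega$ and $r\le r_0$.*

*Consequently $\{u\neq0\}$ has locally finite perimeter, and $\partial\Omega$ is an analytic curve outside a relatively closed set of zero length.*

**Theorem B.** *The cone $u^{\rm II}$ is a global minimizer. Moreover, there is a global minimizer whose set $K$ is compact and whose free boundary consists of analytic arcs and a finite, nonzero number of angular points.*

Junction points also occur. Since $s^2+1\ge2s$, every solution of $\Delta u=\chi_{\{u\ne0\}}$ is a minimizer (compare [GM2]), and cusps of the obstacle problem are junction points. For that subclass, Sakai's theorem [S] shows that they are isolated. We do not prove that $\mathcal J$ is discrete in general.

### Method

Part 1 sharpens the density iteration of [DHN].

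For part 2, suppose that $\mathcal J$ has positive length. We show that $K$ is infinitely thin at many points of $\mathcal J$. Two meromorphic expressions in the derivatives of $u$ then produce an exact anticonformal symmetry of $u$. This symmetry is incompatible with the energy comparison. Schwarz functions and complex-variable methods are used for related problems in [S] and [R].

Part 3 follows the strategy of Naber and Valtorta [NV]. Theorem B comes from an optimal inclusion problem under shear. Corners were found numerically for a related cavity problem in [CGMS].

## 2. Facts used

Matrices carry the Frobenius norm. We may replace $|\Delta u|^2$ by $|D^2u|^2$ in $E$. The set $\{u=0\}\setminus K$ is null, and $D^2u=0$ a.e. on $K$.

For a disc $B\Subset D$, let $h_B$ be the biharmonic function with $u-h_B\in H^2_0(B)$. Minimality gives
$$\int_B|D^2(u-h_B)|^2\le|K\cap B|.\tag{1}$$
Besides the results quoted above, we use the following.

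**(F1) Compactness** [LN, Lemmas 11–15]. A sequence of minimizers bounded in $H^1$ has a subsequence converging in $H^2_{\rm loc}\cap C^1_{\rm loc}$ to a minimizer, with $\chi_{\{u_n\ne0\}}\to\chi_{\{u\ne0\}}$ in $L^1_{\rm loc}$. Limits of free boundary points are free boundary points.

**(F2) Monotonicity** ([DKV]; [LN, Section 3]). For $p\in K$ there is a function $W(p,r)$, continuous in $r$, which equals $E(u_{p,r};B_1)$ plus the integral over $\partial B_1$ of a fixed quadratic expression in $u_{p,r}$ and its derivatives of order at most two. It satisfies
$$W(p,R)-W(p,r)=4\int_{B_R(p)\setminus B_r(p)}\Big|\nabla\frac{(z-p)\cdot\nabla u-2u}{|z-p|^2}\Big|^2 .\tag{2}$$
It is constant on $(0,R)$ exactly when $u$ is 2-homogeneous about $p$ in $B_R(p)$. The *density* $W(p,0)=\lim_{r\to0}W(p,r)$ equals $\pi/2$ on $\mathcal R$, $t_1/2$ on $\mathcal A$, and $\pi$ on $\mathcal N\cup\mathcal J$. Homogeneous minimizers of density $\pi$ are quadratic forms.

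If $u_n\to u$ as in (F1) and $K(u_n)\ni p_n\to p$, then $W_{u_n}(p_n,\cdot)\to W_u(p,\cdot)$ in $L^1_{\rm loc}$. By monotonicity, this holds at every $r>0$.

**(F3) Flat points** [LN, Theorem 5]. If $u$ is close enough to $\frac12y_+^2$ in $H^1(B_1)$, then $\partial\Omega\cap B_{1/2}$ is a graph with small $C^{1}$ norm.

**(F4) Rate of convergence** [LN, Theorem 7]. Suppose that $0\in\partial\Omega$ has density $\pi$ and that $\eta=\|u-\frac12y^2\|_{H^1(B_1)}$ is small. Then there is a quadratic form $P$ with $\|P-\frac12y^2\|_{H^1(B_1)}\le C\eta^{\gamma_0}$ and $\|u_{0,r}-P\|_{H^1(B_1)}\le Cr^{\gamma_0}$ for $r\le1$. Here $C$ and $\gamma_0\in(0,1)$ are universal.

## 3. Blow-ups at junction points

**Lemma 1.** *Let $A$ be a symmetric matrix with $|A|>1$. If $u$ is a minimizer in $B_1$ and $\eta=\|D^2u-A\|_{L^2(B_1)}$ is small enough, depending on $A$, then $|K\cap B_{1/2}|=0$.*

*Proof.* Fix $\theta\in(0,1)$ with $\theta^{-3}<|A|^2$, and fix $p\in B_{1/2}$. Put $B^k=B_{\theta^k/4}(p)$, $h_k=h_{B^k}$ and $m_k=|K\cap B^k|/|B^k|$. Then $m_0\le C\eta^2$.

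Biharmonic replacement does not increase the $L^2$ norm of the Hessian. Hence, using (1),
$$\|D^2h_0-A\|_{L^2(B^0)}\le\eta,\qquad\|D^2(h_{k+1}-h_k)\|^2_{L^2(B^{k+1})}\le|K\cap B^k|.$$
Interior estimates give
$$\sup_{B^{k+1}}|D^2h_k-A|\le C_\theta\Big(\eta+\sum_{j<k}m_j^{1/2}\Big).$$
Suppose that $m_j\le\theta^jm_0$ for $j\le k$. For small $\eta$, independently of $k$, we obtain $|D^2h_k|^2\ge\theta^{-3}$ in $B^{k+1}$. Restricting the integral in (1) to $K\cap B^{k+1}$ gives $\theta^{-3}|K\cap B^{k+1}|\le|K\cap B^k|$, that is, $m_{k+1}\le\theta m_k$.

By induction, $K$ has Lebesgue density zero at every point of $B_{1/2}$. ∎

If $\lambda>1$ at a junction point $p$, the lemma applies to $u_{p,r}$ for small $r$ and contradicts the definition of $\mathcal J$. This proves Theorem A(1).

Each point of $\mathcal R\cup\mathcal A\cup\mathcal N$ has a neighbourhood without junction points, so $\mathcal J$ is relatively closed.

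**Normalization.** Fix $\kappa=10^{-4}$ and a sufficiently small universal $\varepsilon\ll\kappa$. Suppose that $0\in\mathcal J$ has blow-up $\frac12y^2$. Apply (F4) to $u_{p,r_0}$, with $r_0$ small and $p\in\mathcal J$ close to $0$, and interpolate with the $C^{1,1}$ bound. After rescaling we may assume the following, with $\gamma=\gamma_0/2$.

For each $p$ in the compact set $F=\mathcal J\cap\overline{B_1}$ there is a unit vector $\nu_p$ such that $P_p(z)=\frac12((z-p)\cdot\nu_p)^2$ satisfies
$$|\nu_p-e_2|\le\varepsilon,\qquad|\nabla(u-P_p)(z)|\le\varepsilon|z-p|^{1+\gamma}\quad\text{in }B_4(p).\tag{3}$$
In particular,
$$K\cap B_4(p)\subset p+\{|y|\le C\varepsilon|x|\}.\tag{4}$$
Write $\mathcal C_s^\pm=\{\pm y>s|x|\}$. In $B_3(p)\cap(p+\mathcal C^\pm_\kappa)$, interior estimates give
$$|D^k(u-P_p)(z)|\le C\varepsilon|z-p|^{2+\gamma-k},\qquad k=2,3.\tag{5}$$

For $p,p'\in F$, (3) gives $|(p'-p)\cdot\nu_p|\le\varepsilon|p'-p|^{1+\gamma}$. Exchanging the two points yields $|\nu_p-\nu_{p'}|\le C\varepsilon|p-p'|^\gamma$. By Whitney's extension theorem, $F$ lies on a $C^{1,\gamma}$ graph.

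We identify each $p\in F$ with its abscissa $x_p$. To finish Theorem A(2), we must show that $F\subset\mathbb R$ is null. **In Sections 4–7 we assume that $|F|>0$.**

## 4. Pinched discs

By the theorems of Lebesgue and Egorov, there are compact sets $F=F_0\supset F_1\supset F_2\supset F_3$ of positive measure such that
$$|(x-r,x+r)\setminus F_{i-1}|=o(r)\quad\text{uniformly for }x\in F_i.$$
Replacing $F_3$ by the support of Lebesgue measure on it, we may assume that it has positive measure near each of its points.

A *pinched disc* is a small open disc $Q$ with a diameter whose endpoints $p_\pm$ belong to $F_1$. Let this diameter be the graph of the affine function $\ell$ over the interval $I$. Put
$$r=|I|/2,\qquad d(x)=\operatorname{dist}(x,\partial I),\qquad\Lambda_s=\{x\in I,\ |y-\ell(x)|<s\,d(x)\}.$$
By (4), $|\ell'|\le C\varepsilon$ and $K\cap Q\subset\Lambda_{C\varepsilon}$. From now on, $o(1)$ denotes a quantity that tends to zero with $r$, uniformly over the discs considered.

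Write $h=h_Q$ and $\phi=u-h$. We use the classical Schauder estimate for a biharmonic function $f$ in the unit disc:
$$\|\nabla f\|_{C^{k,\gamma}(\overline{B_1})}\le C_k\|\nabla f\|_{C^{k,\gamma}(\partial B_1)},\qquad k\ge1.\tag{6}$$
It follows from the formula $f=H_0+\frac12(1-|z|^2)(z\cdot\nabla H_0-H_1)$, where $H_0$ and $H_1$ are the harmonic extensions of $f$ and $\partial_nf$.

The set $\partial Q\setminus\{p_\pm\}$ is covered by the cones at $p_\pm$. By (5), $D^2u|_{\partial Q}$ has $C^\gamma$ seminorm at most $C\varepsilon$. So (6) and interior estimates give, in $Q$,
$$|D^2h-\nu_{p_+}\otimes\nu_{p_+}|\le C\varepsilon r^\gamma,\qquad|D^kh|\le C_k\varepsilon\operatorname{dist}(\cdot,\partial Q)^{2-k}\quad(k\ge3).\tag{7}$$

Since $h_y(p_\pm)=0$, the equation $h_y(x,g(x))=0$ defines a graph over $I$, which we call the *valley*. It lies in $\Lambda_{C\varepsilon}$, and $|g'|\le C\varepsilon$. Set
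$$\sigma_Q(x)=|D^2h(x,g(x))|^2-1.$$

The points where $d=2^{-j}r$, $j\ge0$, cut $I$ into open intervals $J$ on which $|J|\le d\le2|J|$. Since $p_\pm\in F_1$, we have $|J\setminus F|=o(1)|J|$. For a function $f$ on a subset $A$ of $I$ or of $I\times\mathbb R$, define
$$[f]_A^2=\sum_J|J|^2\sup_{A\cap\{x\in J\}}|f|^2.$$
Note that $[1]_I\le r$. If $f$ is biharmonic in the union of the discs $B_{cd}(z)$, $z\in A$, with $c\le1/4$, then interior estimates bound $[f]_A+[d\,\nabla f]_A$ by $C_c$ times the $L^2$ norm of $f$ on that union.

The two main quantities are
$$\mathcal E_Q=\|D^2\phi\|_{L^2(Q\cap\Omega)},\qquad\Sigma_Q=[\sigma_Q]_I.$$
It is essential that the first norm omits $K$.

**Lemma 2.** *For small pinched discs:*

* *(a) $\int_{K\cap Q}|f|\le o(1)\,\mathcal E_Q\,[f]_{\Lambda_{1/2}}$ for every continuous $f$. In particular, $|K\cap Q|\le o(1)\,r\,\mathcal E_Q$.*
* *(b) $\mathcal E_Q\le o(1)\,\Sigma_Q$.*
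* *(c) If $\tilde Q\subset Q$ is also pinched and $\psi=h_{\tilde Q}-h_Q$, then $\|D^2\psi\|_{L^2(\tilde Q)}+r^{-1}\|\nabla\psi\|_{L^2(\tilde Q)}\le C\mathcal E_Q$.*

*Proof.* Let $K_x$ be the vertical section of $K\cap Q$ at $x$. Put $M(x)=\max_{K_x}|h_y|$, with $M(x)=0$ if $K_x$ is empty. We claim that
$$\int_I\frac{M^2}{d}\,dx\le C\mathcal E_Q^2.\tag{8}$$
The function $h_y$ increases in $y$, so the maximum is attained at the top or the bottom of $K_x$. There $|h_y|=|\phi_y|$. Integrating vertically from that point, away from $K_x$, gives
$$\frac{M(x)^2}{d}\le C\int_{(Q\cap\Omega)_x}\phi_{yy}^2\,dy+C\int_{(\Lambda_{1/2}\setminus\Lambda_{1/4})_x}\frac{\phi_y^2}{d^2}\,dy.$$
Join each point of $\Lambda_{1/2}\setminus\Lambda_{1/4}$ to $\partial Q$ by a circular arc centred at the nearer endpoint $p_\pm$, moving away from the diameter. These arcs lie in $\Omega$ by (4), their radii are comparable to $d$, and $\phi_y=0$ on $\partial Q$. Poincaré's inequality on the arcs bounds the $x$-integral of the last term by $C\mathcal E_Q^2$. This proves (8).

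(a) Since $h_{yy}\ge\frac12$, we have $|K_x|\le4M(x)$. By (4), $|K_x|=0$ for $x\in F$. Therefore
$$\int_J|K_x|\,dx\le4|J\setminus F|^{1/2}\|M\|_{L^2(J)}\le o(1)|J|\Big(\int_J\frac{M^2}{d}\Big)^{1/2}.$$
Now use Cauchy–Schwarz and (8).

(b) By (1), $\mathcal E_Q^2\le\int_{K\cap Q}(1-|D^2h|^2)$. On $K_x$ we have $|y-g(x)|\le2M(x)$, so by (7) the integrand is at most $|\sigma_Q(x)|+C\varepsilon M(x)/d$. Thus
$$\mathcal E_Q^2\le o(1)\,\mathcal E_Q\Sigma_Q+C\varepsilon\,\mathcal E_Q^2,$$
and we absorb the last term.

(c) The function $\psi$ is biharmonic and $\phi-\psi\in H_0^2(\tilde Q)$. With norms in $L^2(\tilde Q)$, part (a) for $\tilde Q$ gives
$$\|D^2\psi\|^2=\int_{\tilde Q}D^2\phi:D^2\psi\le\mathcal E_Q\|D^2\psi\|+2\int_{K\cap\tilde Q}|D^2\psi|\le\big(\mathcal E_Q+o(1)\mathcal E_{\tilde Q}\big)\|D^2\psi\|.$$
Also $\mathcal E_{\tilde Q}\le\mathcal E_Q+\|D^2\psi\|$. Hence $\|D^2\psi\|+\mathcal E_{\tilde Q}\le C\mathcal E_Q$.

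Finally, the embedding $W^{1,1}_0\subset L^2$ and (a) give
$$\|\nabla\phi\|_{L^2(Q)}\le C\|D^2\phi\|_{L^1(Q)}\le Cr\mathcal E_Q.$$
The same estimate holds for $u-h_{\tilde Q}$. Subtracting bounds $\nabla\psi$. ∎

We will reach a contradiction by finding arbitrarily small pinched discs with $\mathcal E_Q>0$ and $\Sigma_Q\le C\mathcal E_Q$.

## 5. Vanishing to infinite order

Put $s_Q=\Sigma_Q/r$ and $\rho=1/100$. Write $cI$ for the interval concentric with $I$ of length $c|I|$.

Let $Q,\tilde Q$ be pinched, with $\tilde I\subset\frac12I$ and $\tilde r=(\rho+o(1))r$. Then $\tilde Q$ lies well inside $Q$. For each fixed $k\ge0$,
$$s_{\tilde Q}\le\sup_{\tilde I}|\sigma_Q|+o(1)s_Q,\qquad\tilde r^k\sup_{\frac12\tilde I}\big|(\sigma_{\tilde Q}-\sigma_Q)^{(k)}\big|\le o(1)s_Q.\tag{9}$$
Indeed, with $\psi$ as in Lemma 2 and evaluated at $(x,\tilde g(x))$, we have
$$|\tilde g-g|\le2|\nabla\psi|,\qquad|\sigma_{\tilde Q}-\sigma_Q|\le C\big(|D^2\psi|+r^{-1}|\nabla\psi|\big).$$
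Lemma 2(b,c) gives the first inequality in (9). For the second, $\sigma_Q^{(k)}$ is a fixed smooth function of $D^2h,\dots,D^{k+2}h$ on the valley. So it follows in the same way from (7) and interior estimates for $\psi$.

**Lemma 3.** *If $Q$ is pinched and $x_0\in F_2\cap\frac13I$, then*
$$|\sigma_Q(x_0)|\le o(1)\Big(s_Q+r\sup_{\frac12I}|\sigma_Q'|\Big).$$

*Proof.* Let $Q_0=Q$. Since $x_0\in F_2$, for each $k\ge1$ there is a pinched disc $Q_k$ with endpoints $x_0\pm(1+o(1))\rho^kr$. Put
$$\alpha_k=|\sigma_{Q_k}(x_0)|,\qquad\beta_k=s_{Q_k}+r_k\sup_{\frac12I_k}|\sigma_{Q_k}'|.$$
By (9), there is $\omega=o(1)$, independent of $k$, such that
$$\beta_{k+1}\le\alpha_k+\tfrac12\beta_k,\qquad|\alpha_{k+1}-\alpha_k|\le\omega\beta_k.$$
Fix $m\ge4$, and take $r$ so small that $1-m\omega>\max(\frac34,\rho^\gamma)$. If $\beta_0<m\alpha_0$, induction gives $\beta_k\le m\alpha_k$ and $\alpha_k\ge(1-m\omega)^k\alpha_0$. This contradicts the bound $\alpha_k\le Cr_k^\gamma$ from (7). Hence $\alpha_0\le\beta_0/m$. ∎

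**Proposition 4.** *For every $N$, we have $|K\cap B_r(p)|=O(r^N)$ uniformly for $p\in F_3$.*

*Proof.* Let $N\ge2$. For large $k$, take pinched discs $Q_k$ with endpoints $x_p\pm(1+o(1))\rho^k$, and put
$$n_k=s_{Q_k}+\sum_{j=0}^Nr_k^j\sup_{\frac12I_k}|\sigma_{Q_k}^{(j)}|.$$
By (7), $n_k\le C_N$. By Lemma 3, $\sigma_{Q_k}=o(n_k)$ on $F_2\cap\frac13I_k$. This set is $o(r_k)$-dense in $\frac13I_k$, because $p\in F_3$. Hence $\sigma_{Q_k}=o(n_k)$ on all of $\frac13I_k$. By interpolation, $r_k^j\sigma_{Q_k}^{(j)}=o(n_k)$ there for every $j<N$.

Now (9) gives $n_{k+1}\le(\rho^N+o(1))n_k$, uniformly in $p$. So $n_k=O(r_k^{N-1})$. By Lemma 2, $|K\cap Q_k|\le r_k^2n_k$, and $Q_k\supset B_{r_k/2}(p)$. ∎

## 6. An exact reflection

For $s\in\{\kappa,2\kappa,3\kappa\}$, let
$$V_s^\pm=\bigcup_{p\in F_3}(p+\mathcal C_s^\pm).$$
Near $F_3$, these sets lie in $\Omega$. They are bounded by Lipschitz graphs that contain $F_3$.

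**Regularity up to the boundary.** Fix $p\in F_3$ and put $h_r=h_{B_r(p)}$. By (1) and Proposition 4, $\|D^2(u-h_r)\|_{L^2(B_r(p))}=O(r^N)$ for all $N$. For $2\le j\le5$, interior estimates therefore give, uniformly in $p$:

* $D^j(h_r-h_{r/2})=O(r)$ in $B_{r/4}(p)$;
* $D^j(u-h_r)(z)=O(r)$ for $z\in p+\mathcal C_\kappa^\pm$ with $r/8\le|z-p|\le r/4$.

Summing over dyadic radii shows that $D^jh_r$ is bounded in $B_{r/2}(p)$. It follows that $D^ju$ is bounded in $V_\kappa^\pm$ near $F_3$, and that $D^ju(p+is)-D^ju(p-is)\to0$ as $s\to0$ for $j\le4$. Thus $u$ is $C^4$ up to the boundary on each side, and its derivatives from the two sides agree on $F_3$.

**Holomorphic quantities.** In $\Omega$ define
$$w=\Delta u,\qquad q=4u_{zz},\qquad a=w_z,\qquad b=q-\bar za.$$
Both $a$ and $b$ are holomorphic. At $p\in F_3$, let $\tau=-i\nu_p$ be the unit tangent. Since $D^2u(p)=\nu_p\otimes\nu_p$, we have $w=1$ and $q=-\bar\tau^2$ there. The set $F_3$ has no isolated points, so differentiating $w=1$ along it gives $\operatorname{Re}(a\tau)=0$. Thus
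$$w=1,\qquad q=-\bar\tau^2,\qquad a=q\bar a\qquad\text{on }F_3.\tag{10}$$

We use the Luzin–Privalov uniqueness theorem [D, Chapter 10] in the following form. A holomorphic function in a Jordan domain with rectifiable boundary, continuous up to the boundary and zero on a boundary set of positive length, vanishes identically. We apply it to $V_s^\pm$ intersected with small squares centred on $F_3$.

**Proposition 5.** *In a neighbourhood of some point of $F_3$ there is a holomorphic function $S$ on $V_{2\kappa}^+\cup V_{2\kappa}^-$, of class $C^1$ up to the boundary on each side, with $S=\bar z$ on $F_3$ and $|S'-1|\le C\varepsilon$. The map $T=\overline S$ sends $V_{3\kappa}^\pm$ into $V_{2\kappa}^\mp$. On $V_{3\kappa}^\pm$,*
$$S'+q+a(S-\bar z)=0,\tag{11}$$
$$S'\cdot\overline{S'\circ T}=1,\qquad w+w\circ T=2.\tag{12}$$

*Proof.* We first construct $S$ with $S=\bar z$ on $F_3$, shrinking the neighbourhood as needed.

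If $a=0$ on $F_3$, uniqueness gives $a\equiv0$, so $w\equiv1$ on both sides. We take $S=\bar z-4u_z$.

Otherwise, work near a point of $F_3$ where $a\ne0$, and define the holomorphic functions
$$X=z-\frac1a,\qquad Y=-\frac ba=\bar z-\frac qa.$$
They are $C^1$ up to the boundary of $V^\pm_\kappa$. By (10), **$Y=\overline X$ on $F_3$.**

If $X'=0$ on $F_3$ in this neighbourhood, then $X$ is a constant $z_0$ in $V_\kappa^+$. Hence $w=2\log|z-z_0|+\text{const}$, and $F_3$ lies locally on a circle $|z-z_0|=R$. We take $S=\bar z_0+R^2/(z-z_0)$.

In the remaining case, work near a point of $F_3$ where $X'\ne0$. Denote restrictions to the two sides by superscripts $\pm$. Extend $X^\pm$ to $C^1$ diffeomorphisms of a neighbourhood of the point, and set
$$T=(X^\mp)^{-1}\circ\overline{Y^\pm}\quad\text{on }\overline{V_\kappa^\pm}.$$
This map is $C^1$ and fixes $F_3$. At $p\in F_3$ its differential is anticonformal and fixes $\tau$, so it is the reflection in the tangent line. In a small neighbourhood, $DT$ is therefore within $C\varepsilon$ of complex conjugation. Integrating from the vertices of the cones gives $T(V_{2\kappa}^\pm)\subset V_\kappa^\mp$, where $X^\mp$ is holomorphic. So $S=\overline T$ is holomorphic in $V_{2\kappa}^\pm$.

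In all three cases, differentiating $S=\bar z$ along $F_3$ gives $S'=\bar\tau^2=-q$ there. By continuity, $|S'-1|\le C\varepsilon$ nearby, and hence $T(V_{3\kappa}^\pm)\subset V_{2\kappa}^\mp$. The three functions
$$S'+aS+b,\qquad S'\cdot\overline{S'\circ T}-1,\qquad\partial_z(w+w\circ T)=a+S'\cdot\overline{a\circ T}$$
are holomorphic, and they vanish on $F_3$ by (10). So they vanish identically. Finally, $w+w\circ T=2$ on $F_3$. ∎

## 7. Proof of Theorem A(2)

Choose a Lebesgue density point $p_*$ of $F_3$ in the neighbourhood given by Proposition 5. Take pinched discs $Q$ whose endpoints $x_{p_*}\pm(1+o(1))r$ belong to $F_3$.

Translate and rescale so that $Q$ is centred at $0$ and $I=(-1,1)$. This preserves (11), (12) and Lemma 2. Write $\mathcal E=\mathcal E_Q$. As the original size of the disc tends to zero, $\mathcal E\to0$ and $|I\setminus F_3|\to0$. Moreover $\mathcal E>0$ by Lemma 2(a), because $Q$ contains a junction point.

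After rescaling, $D^3u$ and $D^4u$ tend to zero on $V^\pm_\kappa\cap B_2$. The derivatives from the two sides agree at $p_\pm$. So (6) gives, for small discs,
$$|D^3h|\le\varepsilon\ \text{ in }Q,\qquad|D^4h|\le C/d\ \text{ in }\Lambda_{1/2}.$$
We show that $\Sigma_Q\le C\mathcal E$, which contradicts Lemma 2(b).

**Step 1: a base point.** There is $p_0\in F_3$ with $|x_{p_0}|<\frac12$ such that
$$|h_y(p_0)|+\int_{-1/8}^{1/8}\big(|D^2\phi|+|s|\,|D^3\phi|\big)(p_0+is)\,ds\le C\mathcal E.\tag{13}$$
Indeed, for $p\in F_3$ with $|x_p|<\frac12$, the disc $B_{|s|/2}(p+is)$ lies in $Q\cap\Omega$. The square of the integrand is at most $Cs^{-2}\int_{B_{|s|/2}(p+is)}|D^2\phi|^2$. A point $z$ at distance $\delta$ from $F$ lies in this disc only if $|s|$ is comparable to $\delta$ and $|x_p-x|\le C\delta$. By Fubini, the integral of this square over $(x_p,s)$ is at most $C\mathcal E^2$. Also $|h_y(p)|=M(x_p)$. Averaging over $p$ and using (8) gives (13).

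**Step 2: an approximate reflection for $h$.** Let $\tilde w,\tilde q,\tilde a$ be the quantities of Section 6 formed from $h$. Let $\tilde S$ solve the linear holomorphic equation
$$\tilde S'+\tilde q+\tilde a(\tilde S-\bar z)=0\ \text{ in }Q,\qquad\tilde S(p_0)=\bar p_0.$$
Put $\tilde T=\overline{\tilde S}$ and $\zeta=\tilde S-\bar z$. Since $|\tilde q+1|+|\tilde a|\le C\varepsilon$, Gronwall's inequality gives $|\tilde S'-1|\le C\varepsilon$.

Let $O=\Lambda_{1/4}\setminus\Lambda_{4\kappa}$. This set lies in the cones $\mathcal C^\pm_{3\kappa}$ with vertices $p_\pm$, at distance at least $cd$ from $K\cup\partial Q$. Hence
$$[D^2\phi]_O+[d\,D^3\phi]_O\le C\mathcal E.$$
By (11), the difference $Z=\tilde S-S$ satisfies $Z(p_0)=0$ and
$$Z'+\tilde aZ=(q-\tilde q)+(a-\tilde a)(S-\bar z).$$
Here $|S-\bar z|\le Cd$ in $O$, and $|S-\bar z|\le C|s|$ at $p_0+is$. Integrate vertically from $p_0$ to the broken line $y=\ell\pm d/10$, then along that line, and then vertically to a given point of $O$. The path crosses at most $C\log(4/d)$ of the strips $\{x\in J\}$. With (13), this gives
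$$|Z|\le C\mathcal E\log(4/d)\ \text{ in }O,\qquad[Z]_O+[Z']_O\le C\mathcal E.\tag{14}$$

Let $d_0$ be a power of two comparable to $\mathcal E^{1/2}$, and let $z^*$ be the mirror image of $z$ in the diameter. Since $T$ fixes $p_\pm$, we have $|T(z)-z^*|\le C\varepsilon d$ in $O$. By (14) and the bound on $\tilde S'$, for small $\mathcal E$,
$$|\tilde T(z)-z^*|\le C\varepsilon d\quad\text{in }\Lambda_{1/2}\cap\{d\ge d_0/8\}.$$
In this region $|\zeta|\le Cd$. So $\tilde S''=-\tilde q_z-\tilde a'\zeta-\tilde a\tilde S'$ is bounded there by a universal constant.

**Step 3: the symmetry nearly holds across the valley.** On $L=\Lambda_{1/8}\cap\{d\ge d_0\}$ define
$$G=\big(\tilde S'\cdot\overline{\tilde S'\circ\tilde T}-1,\ \ \tilde w+\tilde w\circ\tilde T-2\big).$$
Its components are harmonic, and $|\nabla G|\le C$. We claim that
$$[G]_L\le C\mathcal E.\tag{15}$$

If $z\in L\setminus\Lambda_{5\kappa}$, then $z$ and $T(z)$ lie in $O$, in the same or adjacent strips. Subtracting (12) gives
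$$|G(z)|\le C\big(|Z|+|Z'|+|D^2\phi|\big)(z)+C\big(|Z'|+|D^2\phi|\big)(T(z)).$$
Hence $[G]_{L\setminus\Lambda_{5\kappa}}\le C\mathcal E$.

For $|J|\ge d_0$, let $\alpha_J$ and $\beta_J$ be the suprema of $|G|$ over the parts of $L\cap\{x\in J\}$ inside and outside $\Lambda_{5\kappa}$, respectively. For the two intervals with $|J|=d_0$, the gradient bound gives $\alpha_J\le\beta_J+Cd_0$.

For $|J|>d_0$, use the mean value property on discs of radius $d/20$ centred in $\Lambda_{5\kappa}$. Each such disc lies in $L$, and at most a fraction $200\kappa$ of it lies in $\Lambda_{5\kappa}$. Thus
$$\alpha_J\le\max_{J'}\beta_{J'}+200\kappa\max_{J'}\alpha_{J'},$$
where $J'$ runs over $J$ and its two neighbours. Multiply by $|J|$ and take $\ell^2$ norms. Since $200\kappa\cdot2\sqrt3<\frac12$, the last term is absorbed. We get $[G]_L\le C(\mathcal E+d_0^2)$, which is (15).

**Step 4: conclusion.** Work on the valley $z(x)=x+ig(x)$, where $d\ge d_0$. Since $\tilde S'=-\tilde q-\tilde a\zeta$ and $|\tilde T(z)-z|=|\zeta|$, the definition of $G$ gives
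$$\mu:=|\tilde w-1|+\big||\tilde q|^2-1\big|\le C(|G|+|\zeta|).$$
On the valley, $4h_z=2h_x$. Differentiating in $x$,
$$\tilde q\,\dot z+\tilde w\,\overline{\dot z}=\frac{2\det D^2h}{h_{yy}}=\frac{\tilde w^2-|\tilde q|^2}{2h_{yy}}.$$
So $|\tilde q\dot z+\overline{\dot z}|\le C\mu$, and
$$\Big|\frac{d\zeta}{dx}\Big|=\big|\tilde q\dot z+\overline{\dot z}+\tilde a\zeta\dot z\big|\le C(|G|+|\zeta|).$$
At $x=x_{p_0}$, the valley is within $2|h_y(p_0)|$ of $p_0$, so $|\zeta|\le C\mathcal E$ there by (13). Gronwall's inequality and (15) give $|\zeta|\le C\mathcal E\log(4/d)$.

Now $\sigma_Q=\frac12(\tilde w^2+|\tilde q|^2)-1$, so $|\sigma_Q|\le C\mu$. Therefore
$$[\sigma_Q]_{\{d\ge d_0\}}\le C\mathcal E.$$
In particular, $|\sigma_Q|\le C\mathcal E/d_0\le Cd_0$ where $d=d_0$. Since $|\sigma_Q'|\le C$, the bound $|\sigma_Q|\le Cd_0$ holds wherever $d\le d_0$. This part of $I$ contributes at most $Cd_0^2\le C\mathcal E$ to $\Sigma_Q$.

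Hence $0<\mathcal E\le o(1)\Sigma_Q\le o(1)\mathcal E$, which is impossible for small discs. So $|F|=0$, and $\mathcal H^1(\mathcal J)=0$. ∎

## 8. Proof of Theorem A(3)

In this section all minimizers satisfy a fixed bound $|D^2u|\le M_0$, and constants may depend on $M_0$.

**Lemma 6.** *There are $\delta\in(0,\frac1{10})$ and $C$ such that the following holds for every minimizer in $B_{20}$ with $0\in\partial\Omega$.*

* *(a) If $|W(0,\cdot)-t_1/2|\le\delta$ on $[\delta,10]$, then $\mathcal H^1(\partial\Omega\cap B_2\setminus B_1)\le C$.*
* *(b) If $|W(0,\cdot)-\pi|\le\delta$ on $[\delta,10]$, then there is a line $L$ such that*
$$\operatorname{dist}(p,L)^2\le C\big(W(p,4)-W(p,1)\big)\quad\text{for all }p\in K\cap B_1.$$

*Proof.* By (F1) and (F2), for small $\delta$ the function $u$ is as close as we wish, in $C^1(B_4)$, to a homogeneous minimizer of the given density. Part (a) then follows from (F3).

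In (b), this homogeneous minimizer is $\frac12Az\cdot z$, and $|A|\ge c>0$ by (F1). Put
$$\xi_p=(z-p)\cdot\nabla u-2u,\qquad\omega_p^2=W(p,4)-W(p,1).$$
By (2) and Poincaré's inequality, there is a constant $c_p$ such that
$$\big\|\xi_p-c_p|z-p|^2\big\|_{L^2(B_3\setminus B_2)}\le C\omega_p.$$
For $f\in L^2(B_3\setminus B_2)$, write its projection on $\operatorname{span}(1,x,y,|z|^2)$ as $\alpha|z|^2+\beta\cdot z+\text{const}$, and set $\Pi f=(2\alpha,-\beta)\in\mathbb R^3$. With $\hat p=(1,p)$, we have
$$\Pi|z-p|^2=2\hat p,\qquad\Pi\xi_p=\mathsf M\hat p,$$
where $\mathsf M$ is a $3\times3$ matrix, independent of $p$ and close to $\operatorname{diag}(0,A)$. Hence
$$|\mathsf M\hat p-\mu_p\hat p|\le C\omega_p,$$
where $\mu_p$ is the first component of $\mathsf M\hat p$, which is small.

The matrix $\mathsf M$ has a possibly complex eigenvalue of modulus at least $c/2$. A corresponding unit left eigenvector $n$ therefore satisfies $|n\cdot\hat p|\le C\omega_p$. The first component of $n$ is small, since the first column of $\mathsf M$ is small. So the real or the imaginary part of $p\mapsto n\cdot\hat p$ is an affine function of slope at least $\frac12$. Take $L$ to be its zero set. ∎

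We use the discrete Reifenberg theorem [NV, Theorem 3.4]. Let $\mu=\sum r_j\delta_{p_j}$, where the discs $B_{r_j}(p_j)$ are disjoint, $r_j\le R$, and the centres lie in a disc of radius $R$. Put
$$\beta^2(p,t)=\inf_L\,t^{-3}\int_{B_t(p)}\operatorname{dist}(\cdot,L)^2\,d\mu.$$
There are universal $\delta_0,C_0$ such that $\sum r_j\le C_0R$, provided that
$$\int_{B_s(z)}\int_0^s\beta^2(p,t)\,\frac{dt}t\,d\mu(p)\le\delta_0s\quad\text{for all }z\text{ and all }s\le2R.\tag{16}$$

**Lemma 7.** *There is $\eta\in(0,\delta)$ with the following property. Let $u$ be a minimizer in $B_{50}$. Let $B_{r_j}(p_j)$ be disjoint discs with $p_j\in\partial\Omega\cap B_1$, $r_j\le1$, and $|W(p_j,\cdot)-\pi|\le\eta$ on $[\delta r_j,20]$. Then $\sum r_j\le C_0$.*

*Proof.* We may assume that the family is finite. We prove, by upward induction on dyadic $R\le1$, that the discs with $r_j\le R$ and centres in any disc of radius $R$ have total radius at most $C_0R$. This is trivial for small $R$.

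Assume it for smaller dyadic radii, and let $\mu$ be the measure of such a subfamily. Covering and disjointness give
$$\sum\{r_j:\ p_j\in B_{2s}(z),\ r_j\le s\}\le Cs\quad\text{for all }z\text{ and all }s\le2R.\tag{17}$$
If $B_t(p_i)$ contains no other centre, then $\beta(p_i,t)=0$. Otherwise every centre in it has $r_j\le t$, and Lemma 6(b) gives
$$\beta^2(p_i,t)\le\frac Ct\sum_{p_j\in B_t(p_i)}r_j\big(W(p_j,4t)-W(p_j,t)\big).$$
Exchanging the sums and using (17) twice, the left side of (16) is at most
$$C\sum_{p_j\in B_{2s}(z),\ r_j\le s}r_j\int_{r_j}^s\big(W(p_j,4t)-W(p_j,t)\big)\frac{dt}t\le C\eta s.$$
For small $\eta$, the Reifenberg theorem closes the induction. ∎

*Proof of Theorem A(3).* Consider convergent sequences $u_n\to u$ of minimizers on discs exhausting the plane. Call $p$ *bad* for such a sequence if $\limsup_n\mathcal H^1(\partial\Omega_n\cap B_s(p))=\infty$ for every $s>0$. Bad points lie in the free boundary of the limit. They exist whenever the lengths in some fixed disc are unbounded.

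If the assertion fails, rescaling and the local $C^{1,1}$ bound produce a sequence with a bad point. Let $\Theta$ be the least density of a bad point, over all such sequences. By (F3), $\Theta\ne\pi/2$. After a blow-up and a diagonal argument, we may assume that $u$ is homogeneous with density $\Theta$ and that
$$\mathcal H^1(\partial\Omega_n\cap B_1)\to\infty.$$

*Case $\Theta=t_1/2$.* Let $s_n\ge0$ be the least $s$ such that $W_{u_n}(p,s)\ge\Theta-\delta$ for some $p=p_n\in\partial\Omega_n\cap\overline{B_1}$. By (F1) and (F2), $s_n\to0$, $p_n\to0$ and $W_{u_n}(p_n,20)\to\Theta$.

Lemma 6(a), summed over dyadic annuli, bounds the length of $\partial\Omega_n$ in $B_2(p_n)\setminus B_{s_n/\delta}(p_n)$. So $s_n>0$, and a subsequence of $(u_n)_{p_n,s_n}$ has a bad point. By the choice of $s_n$, its density is at most $\Theta-\delta$. This is a contradiction.

*Case $\Theta=\pi$.* Now $u$ is a quadratic form, so it is homogeneous about every point of $K(u)$. For each $s>0$, it follows that $W_{u_n}(p,s)\to\pi$ uniformly for $p\in\partial\Omega_n\cap\overline{B_2}$.

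Lemma 7, with equal and arbitrarily small radii, bounds the length of the set of points of density $\pi$ in $\partial\Omega_n\cap B_1$. For every other $p\in\partial\Omega_n\cap B_1$, choose $r_p>0$ with $W_{u_n}(p,\delta r_p)=\pi-\eta$. These radii tend to zero uniformly as $n\to\infty$. Vitali's lemma and Lemma 7 give a cover of these points by discs $B_{5r_j}(p_j)$ with $\sum r_j\le C_0$.

We can therefore choose $j=j(n)$ with $\mathcal H^1(\partial\Omega_n\cap B_{5r_j}(p_j))/r_j\to\infty$. A subsequence of $(u_n)_{p_j,r_j}$ converges to some $v$ and has a bad point $p'$. We have $W_v(p',\cdot)\le\pi$, while $W_v(p',0)\ge\Theta=\pi$. By (F2), $v$ is a quadratic form centred at $p'$. Since $0\in K(v)$, this gives $W_v(0,\delta)=\pi$. But $W_v(0,\delta)=\pi-\eta$ by construction, a contradiction. ∎

The set $\mathcal A$ and the set of isolated nodal points are countable. So the last sentence of Theorem A follows from parts 2 and 3.

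## 9. Proof of Theorem B

**Step 1: a global minimizer with compact $K$.** Define $\lambda_*>0$ by
$$\lambda_*^2=\sup\frac{|\{v=-xy\}|}{\int|D^2v|^2},$$
over nonzero compactly supported $v\in H^2(\mathbb R^2)$. The supremum is positive. It is at most $\frac12$, because $|D^2v|^2=2$ a.e. on $\{v=-xy\}$. Since
$$E(\lambda(xy+v))-E(\lambda xy)=\lambda^2\int|D^2v|^2-|\{v=-xy\}|,$$
the function $P=\lambda_*xy$ is a global minimizer.

Let $\lambda_n\uparrow\lambda_*$ strictly, and put $P_n=\lambda_nxy$. By the direct method, choose $u_n$ minimizing
$$\int_{B_1}|D^2(u-P_n)|^2-|\{u=0\}\cap B_{1/2}|\quad\text{on }P_n+H_0^2(B_1).$$
Then $u_n$ is a minimizer of $E$ in $B_{1/2}$. The quotient defining $\lambda_*$ is invariant under $v\mapsto r^2v(\cdot/r)$, so the minimum is negative. With $K_n=K(u_n)\cap\overline{B_{1/2}}$, this says
$$\int_{B_1}|D^2(u_n-P_n)|^2<|K_n|.\tag{18}$$
Also $\int_B|D^2(u_n-h_B)|^2\le|B|$ for every disc $B\subset B_1$. This is the only property used in the BMO estimate of [LN, Lemma 11]. So $u_n$ is bounded in $C^{1,1/2}_{\rm loc}(B_1)$.

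Take a subsequential limit $u_\infty$, and extend it by $P$ outside $B_1$. By (18) and semicontinuity, its energy is at most that of $P$. So it is a global minimizer.

The set of points of $\mathbb R^2\setminus\{0\}$ near which $u_\infty=P$ is open and nonempty. It is also relatively closed: at a limit point, $\nabla u_\infty=\nabla P\ne0$, so $u_\infty$ is analytic nearby. Hence $u_\infty=P$, and $K_n$ shrinks to $\{0\}$.

Let $\rho_n=\operatorname{diam}K_n>0$, and let $z_n\in K_n$ be an endpoint of a diameter. The functions $U_n=(u_n)_{z_n,\rho_n}$ are minimizers on discs exhausting the plane. Each set $K(U_n)$ lies in $\overline{B_1}$ and contains $0$ and a point of $\partial B_1$. By (18), $\int|D^2U_n-D^2P_n|^2\le\pi$.

The BMO estimate and (F1) give a subsequence converging to a global minimizer $U$. It is biharmonic outside $\overline{B_1}$, and $D^2(U-P)\in L^2(\mathbb R^2)$. Thus $D^2(U-P)=O(1/|z|)$ at infinity, and $K(U)$ is compact.

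The set $K(U)$ contains two distinct points. If it were null, (1) would make $U$ biharmonic in the plane, and then $D^2U\equiv D^2P$. This matrix is invertible, so $\nabla U$ would have only one zero. Therefore $|K(U)|>0$.

**Step 2: $U$ has no nodal or junction points.** Let $p\in K(U)$. As $R\to\infty$, $U_{p,R}\to P$ in $H^2(B_1)$ and in $C^2$ near $\partial B_1$, and $|\{U_{p,R}=0\}|\to0$. So $W(p,R)\to\pi$.

If $p$ had density $\pi$, then $U$ would be homogeneous about $p$ by (F2). This is impossible, because $K(U)$ is compact and has positive area. Hence the free boundary of $U$ is $\mathcal R\cup\mathcal A$, and $\mathcal A$ is finite.

**Step 3: $U$ has an angular point.** Suppose not. Then the unbounded component $\omega$ of $\Omega(U)$ has a compact analytic boundary. The function $U|_\omega$ extends analytically to a function $\hat U$ on a neighbourhood $\omega'$ of $\overline\omega$. We choose $\omega'$ so that $\omega'\setminus\omega\subset K(U)$.

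The harmonic function $H=\Delta\hat U$ equals $\pm1$ on $\partial\omega$ and tends to $0$ at infinity. By the maximum principle and Hopf's lemma, $1-H^2$ is positive in $\omega$ and changes sign across $\partial\omega$ with nonzero gradient.

Let $\Gamma=\log|z|+O(1)$ be the Green function of $\omega$ with pole at infinity. It extends harmonically across $\partial\omega$, where $\nabla\Gamma\ne0$. Near $\partial\omega$ we can write $\hat U=\Gamma^2k$, with $k$ smooth and nonvanishing.

Let $\vartheta$ be a cutoff that equals $1$ near $\partial\omega$ and is supported in a thin neighbourhood of it. The vector field
$$\xi=\vartheta\,\frac{2k\nabla\Gamma+\Gamma\nabla k}{|2k\nabla\Gamma+\Gamma\nabla k|^2}$$
is smooth, is transversal to $\partial\omega$, and satisfies $\xi\cdot\nabla\hat U=\vartheta\Gamma$.

Let $\eta_R$ be a standard cutoff between $B_R$ and $B_{2R}$, with $R$ large. Put
$$\Phi_s=\mathrm{id}+s\xi,\qquad\omega_s=\Phi_s^{-1}(\omega),\qquad v_s=U\circ\Phi_s+s(\eta_R-\vartheta)\Gamma\chi_\omega.$$
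For small $s$, the difference $v_s-U$ belongs to $H^2$ and has compact support in $\omega'$. We have $v_s=0$ in $\omega'\setminus\omega_s$, and $v_s=\hat U+s\eta_R\Gamma+O(s^2)$ in $C^2(\omega_s)$.

Since $H$ is harmonic, $\int H\Delta(v_s-U)=0$. Subtracting twice this identity from the energy difference gives
$$E(v_s)-E(U)\le\int_{\omega_s}(\Delta v_s-H)^2-\int_{\omega_s\triangle\omega}|1-H^2|\le s^2\int_\omega|\Delta(\eta_R\Gamma)|^2-cs^2+O(|s|^3),$$
where $c>0$ does not depend on $R$. The last integral is $O(R^{-2}\log^2R)$. Taking $R$ large and then $s$ small contradicts the minimality of $U$.

So $U$ has an angular point. Its blow-up there is $u^{\rm II}$, up to rotation and sign, and this is a global minimizer by (F1). ∎
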